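# Sympathetic cooling of metastable helium-3 below the hole-heating floor with a finite coolant

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine theoretically how far a trapped Fermi gas of ³He\* can be cooled by a finite ⁴He\* condensate that also causes three-body loss. In the quantum Boltzmann description, an undepleted condensate cannot bring $T/T_F$ below order $\varepsilon^{1/2}$, where $\varepsilon$ compares the three-body and elastic collision rates. We show that a Thomas-Fermi condensate that is ramped down reaches $\varepsilon^{5/8}$, up to a logarithm. Alternating the ramp with shallow cuts of the Fermi sea gives $\varepsilon^{5/6}$, and for an ideal condensate it gives $\exp(-\varepsilon^{-1+o(1)})$. These protocols keep any prescribed fraction, less than one, of the fermions. We prove matching lower bounds and find the optimal order in the presence of background loss.

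## I. Introduction

Since an atomic Fermi gas was first cooled to degeneracy in 1999 [1], the reduced temperature $T/T_F$ has set the range of physics that such gases can reach. Identical fermions do not undergo $s$-wave collisions, so they are often cooled through contact with a bosonic partner. This approach has recently given $T/T_F\approx0.024$ in a lithium-erbium mixture, by compressing the fermions in a species-selective trap [2].

Metastable helium is of particular interest because its atoms can be detected one at a time, which has allowed antibunching to be measured to fifth order [3]. A degenerate mixture of ³He\* and ⁴He\* was first produced by McNamara *et al.* [4]. Thomas *et al.* [5] later reached $T/T_F=0.14(1)$ with $2.5\times10^4$ fermions. They inferred a limit of $0.18(3)$ for their conditions, set by exhaustion of the coolant. The mixture is also expected to suffer strong three-body recombination, consistent with the condensate lifetime of about 10 ms seen in Ref. [4].

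Both limitations have been studied before. Carr and Castin [6] treated a finite coolant without loss. Timmermans [7] showed that loss heats a Fermi gas by leaving holes in the Fermi sea. Carr, Bourdel and Castin [8] balanced this heating against an undepleted condensate, and found numerically a minimum temperature proportional to the power 0.44 of the loss-to-collision ratio. Trapped mixtures with loss were treated in Refs. [9,10], assuming thermal distributions. The closest work to ours is that of Wouters, Tempere and Devreese [11]. They included a finite coolant and three-body loss in a numerical three-fluid model, and proposed finishing with evaporation of the fermions.

In this paper we find the optimal temperature when both limitations act together, without assuming thermal distributions. A colder gas has fewer holes to fill, so it needs less coolant, and less coolant creates fewer new holes. We show that this feedback improves the power law of the temperature floor, and for an ideal condensate makes the floor exponentially small. The results are theorems about a kinetic model. We report no experiment or simulation, and we do not claim a new measured record.

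## II. Background

In this section we define the temperature of a non-thermal gas and set up the kinetic equation.

### A. Reduced temperature

We consider $N_0$ fermions in a fixed harmonic trap, and measure energies in units of their initial Fermi energy. Let $f(E)$ be the occupation of a state of energy $E$, and let $g=1-f$. The scaled fermion number and the current Fermi energy are

$$n=\int E^2f\,dE=\frac{N_f}{3N_0},\qquad \mu=(3n)^{1/3}.$$

The numbers of holes below and of particles above a level $z$ are

$$H(z)=\int_0^zE^2g\,dE,\qquad P(z)=\int_z^\infty E^2f\,dE,\qquad P-H=\frac{\mu^3-z^3}{3}.\tag{1}$$

With $G=\min(H,P)$, the energy in excess of the filled Fermi sea is

$$\mathcal E=\int_0^\mu(\mu-E)E^2g\,dE+\int_\mu^\infty(E-\mu)E^2f\,dE=\int_0^\infty G(z)\,dz.\tag{2}$$

Following Ref. [8], we define $\tau=T/T_F$ from the Fermi-Dirac distribution with the same number and energy. The entropy of the gas is at most that of this distribution. The ratio $\mathcal E/\mu^4$ increases with $\tau$, and equals $\pi^2\tau^2/6$ to leading order. We will always have $\mu\ge1/2$ and bounded $\mathcal E$, so $\tau$ and $\sqrt{\mathcal E}$ agree up to constant factors.

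### B. Sympathetic cooling with a finite coolant

We use the collision model of Ref. [8]. The coolant is a zero-temperature condensate with free-particle excitations, and each boson scattered out of it is removed at once. We take the condensate to be small and located at the trap center, and treat the fermions in the ergodic approximation [12]. Mean-field shifts of the fermion levels are neglected.

A fermion of energy $E$ that strikes a boson at rest emerges with an energy $E'$ uniformly distributed in $[E/\Lambda,E]$, where

$$\Lambda=\left(\frac{m_b+m_f}{m_b-m_f}\right)^2\approx50.$$

Let $n_F$ and $v_F$ be the central density and Fermi velocity of the initial filled sea, and let $\sigma=4\pi a_{34}^2$. The central density of fermions in $dE$ is $\frac32n_F\sqrt E f\,dE$. Collisions with $N_b$ bosons therefore occur at the rate

$$N_b\Gamma f(E)g(E')\,dE\,dE',\qquad \Gamma=\frac{3n_F\sigma v_F}{2(1-1/\Lambda)}.$$

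Recombination removes two bosons and one fermion at the rate $Kn_b^2n_f$ per unit volume [10]. We write $B=N_b/3N_0$ and $\bar n_b=N_b^{-1}\int n_b^2\,d^3r$. The ratio of recombination to elastic collisions is then

$$r=(1-1/\Lambda)\frac{K\bar n_b}{\sigma v_F}=\varepsilon B^\alpha.\tag{3}$$

Here $\alpha=2/5$ for a Thomas-Fermi condensate and $\alpha=1$ for an ideal one. We allow any $0<\alpha\le1$. Both species are also lost to background gas at a rate $\gamma$, and we set $x=\gamma/\Gamma$.

We measure time by $ds=\Gamma B\,dt$, and a prime denotes $d/ds$. The kinetic equation is

$$E^2\partial_sf=g(E)\int_E^{\Lambda E}f-f(E)\int_{E/\Lambda}^Eg-wf,\qquad w=r\sqrt E+\frac xBE^2.\tag{4}$$

Coolant can be removed but not added, so it obeys the budget

$$-B'\ge J+2r\int\sqrt E f\,dE+x,\qquad J=\iint_{E'<E<\Lambda E'}f(E)g(E')\,dE\,dE'.\tag{5}$$

The initial distribution $f_0$ is assumed to vanish above $E=3$ and to have $H(1/4)>0$. A truncated thermal distribution satisfies both conditions. Since collisions only lower energies, $f$ vanishes above $E=3$ at all times. The proofs use only that $\Lambda\ge48$ is finite.

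For a prescribed $B(s)$, Eq. (4) has a unique solution with $0\le f\le1$. The flux $f(E)g(E')$ increases with $f(E)$ and decreases with $f(E')$, so collisions cannot increase the distance $\int E^2|f-\tilde f|\,dE$ between two solutions (compare Ref. [13]). This gives uniqueness. Omitting collisions with $E'<\eta$ makes the collision rates bounded and changes the collision integral by $O(\eta^2)$ in $L^1$. The same contraction then gives existence as $\eta\to0$.

## III. Cooling Scheme

In this section we describe the available controls and derive the estimates from which the protocols are built.

### A. Radio-frequency control

The Zeeman transition frequencies of the two isotopes differ by a factor of $3/2$, so either isotope can be removed selectively [4,5]. We consider two classes of protocol.

- A **one-knife protocol** is a nonincreasing schedule $B(s)$ that starts at $B_0$, satisfies Eq. (5), and stays positive until a finite final time $s_*$. The remaining bosons are then removed.
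- A **two-knife protocol** may also remove fermions, with any dependence on energy and time.

Our constructions need only sharp *cuts*, which remove all fermions above a chosen level. Such spilling is a standard tool [14].

We require that at least $(1-\delta)N_0$ fermions remain, for a fixed $0<\delta<1/2$. In particular $\mu\ge1/2$ throughout. The symbols $c$ and $C$ denote positive constants that may depend on $f_0,B_0,\alpha,\delta$ and $\Lambda$, but not on $\varepsilon$ or $x$. We write

$$L=\ln(1/\varepsilon),\qquad q=r+x/B.$$

Then $w\le6q\sqrt E$ for $E\le3$, and $w\ge qE^2$ for $E\le1$. It follows that $|\mu'|\le Cq$ between removals, and that the right side of Eq. (5) is at most $J+Cq$.

Let $F(z)\le J$ be the part of $J$ with $E'<z<E$. Between removals,

$$\partial_sH=-F+\int_0^zwf,\qquad \partial_sP=-F-\int_z^3wf.\tag{6}$$

Every pair of energies in $[1/16,3]$ is connected by a collision, while only holes above $z/\Lambda$ contribute to $F(z)$. Hence

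$$F(z)\ge\frac{[H(z)-H(1/16)]\,P(z)}{81}\quad(z\ge1/16),\qquad F(z)\le C\,H(z)P(z)\quad(z\ge1/4).\tag{7}$$

### B. Refilling of deep holes

Holes near the trap bottom cannot be filled from the Fermi surface in a single collision. We track them with

$$\Phi=\int\varphi(E)E^2g\,dE,\qquad \varphi(E)=\max(1/E-4,\,0).$$

This quantity is bounded. It satisfies $H(1/16)\le\Phi/12$ and $\int_0^{1/16}Eg\le4\Phi/3$.

**Lemma 1.** Between fermion removals, $\Phi'\le-c\Phi+Cq$.

*Proof.* Loss contributes at most $6q\int_0^{1/4}E^{-1/2}dE=6q$. Collisions subtract the integral of $f(E)g(E')[\varphi(E')-\varphi(E)]$, which is nonnegative. We keep two disjoint parts of this integral.

The first part, $D_1$, has $1/16<E'<1/4<E$. Since $\int_{1/4}^3f\ge(n-1/192)/9\ge1/250$,

$$D_1\ge\frac1{250}\int_{1/16}^{1/4}\varphi g.$$

The second part, $D_2$, has $E'<1/16$ and $E=\lambda E'$ with $1<\lambda<2$. Using $f(E)g(E')\ge g(E')-g(E)$, we find

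$$\begin{aligned}D_2&\ge\int_1^2\Big(1-\frac1\lambda\Big)d\lambda\int_0^{1/16}[g(E')-g(\lambda E')]\,dE'\\&\ge(1-\ln2)\int_0^{1/16}g-\Big(\ln2-\frac12\Big)\int_0^{1/8}g\\&\ge\frac1{10}\int_0^{1/16}g-\frac15\int_{1/16}^{1/8}g.\end{aligned}$$

As $\varphi\ge4$ on $[1/16,1/8]$, the subtracted term is at most $13D_1$. Therefore $\Phi\le C(D_1+D_2)$. ∎

### C. Relaxation of the Fermi surface

**Lemma 2.** There is a constant $A$ such that $Y=G+A\Phi$ satisfies, between fermion removals,

$$\partial_sY\le-cY\,(Y+|z-\mu|)+Cq,\qquad 1/16\le z\le3.\tag{8}$$

Moreover, $Z=\int_{1/16}^3Y\,dz$ satisfies $\mathcal E+J\le CZ$.

*Proof.* By Eq. (1), $HP\ge G(G+|z-\mu|/12)$. Equations (6) and (7) then give

$$\partial_sG\le-cG(G+|z-\mu|)+\Phi+Cq.$$

We add $A$ times the inequality of Lemma 1, with $A$ large enough to turn $+\Phi$ into $-\Phi$. Equation (8) follows, because $Y(Y+|z-\mu|)\le G(G+|z-\mu|)+C\Phi$.

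The bound $\mathcal E\le CZ$ follows from Eq. (2) and $H(1/16)\le\Phi/12$. In $J$, holes below $1/16$ contribute at most $\Lambda\int_0^{1/16}Eg\le C\Phi$. For the remaining holes, define

$$I_1=\int_{1/16}^\mu(\mu-E)g,\qquad I_2=\int_\mu^3(E-\mu)f,$$

so that $I_1+I_2\le256\,\mathcal E$. Pairs with both energies below $\mu$ contribute at most $I_1$, and pairs with both above contribute at most $I_2$. Mixed pairs contribute at most $(\int_{1/16}^\mu g)(\int_\mu^3f)\le2\sqrt{I_1I_2}$. The last step holds because a given number of holes or particles has the smallest first moment when it is packed against $\mu$. ∎

Suppose that $q\le\bar q$ and $|z-\mu|\ge d\ge0$ on an interval $[s,s+t]$ without removals. Equation (8) gives

$$Y(z,s+t)\le Y(z,s)e^{-cdt}+C\bar q\min(t,1/d),\tag{9}$$

$$Y(z,s+t)\le\frac{d}{e^{cdt}-1}+\frac{C\bar q}{d+\sqrt{\bar q}}.\tag{10}$$

For Eq. (9) we drop the term $Y^2$. For Eq. (10) we subtract the positive root $Y_*$ of $cY_*(Y_*+d)=C\bar q$. While the difference $X=Y-Y_*$ is positive it obeys $X'\le-cX(X+d)$, which we integrate. At $d=0$ the first term of Eq. (10) is read as $1/(ct)$.

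**Lemma 3.** If $q\le\bar q\le1/2$ on an interval $[s-t,s]$ without removals, and $t\le\bar q^{-1/2}$, then

$$Z(s)\le C\,[\,t^{-2}+\bar q\ln(1/\bar q)\,].$$

*Proof.* During this time $\mu$ stays in a range of length $C\bar qt$. We apply Eq. (10) with $d$ equal to the distance from $z$ to this range. Levels inside the range contribute at most $C\bar qt(1/t+\sqrt{\bar q})\le C\bar q$. Integration over $d$ bounds the other levels. ∎

### D. Coolant threshold and start-up

Let $J_0(s)$ be the collision rate for the solution of Eq. (4) with $w=0$. Lemma 3 gives $J_0\le C/s^2$. The lossless problem therefore consumes a finite amount of coolant,

$$B_c=\int_0^\infty J_0\,ds,$$

as was estimated in Ref. [8]. We assume $B_0>B_c$ and set $b=\min\{1,(B_0-B_c)/4\}$.

Lemma 3 with $t=s/2$ and $\bar q=1/(s^2L)$ provides a constant $M_0$ with the following property. For $1\le s\le1/\varepsilon$,

$$q\le\frac1{s^2L}\ \text{ on }[s/2,s]\quad\Longrightarrow\quad J+Cq\le\frac{M_0}{s^2},\quad \mathcal E\le\frac C{s^2}.\tag{11}$$

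We fix $s_1=\max(1,M_0/b)$. On $[0,s_1]$ we use the schedule

$$B(s)=B_0-\int_0^s\left(J_0+\frac{B_0-B_c}{2s_1}\right)ds',$$

which keeps $B\ge2b$. If $x\le\varepsilon$, then $q\le C\varepsilon$ on this interval. By the contraction property, the solution stays within $C\varepsilon$ of the lossless one in $L^1(E^2dE)$. Since $0\le f\le1$, this implies $J\to J_0$ uniformly as $\varepsilon\to0$. The budget (5) is therefore met for small $\varepsilon$.

After $s_1$ we may continue with either $B=M_0/s$ or $B=b+M_0/s$. Both schedules meet the budget for as long as Eq. (11) applies.

### E. A cooling stage

The two-knife protocol repeats a single operation. We measure the remaining holes by $h(z)=H(z)+A\Phi$, which a cut at level $z\ge1/4$ leaves unchanged. Given a coolant number $B$ and a constant $M$, we define

$$\theta=\varepsilon B^{\alpha-1},\qquad \ell=\ln(1/\theta),\qquad \bar h=\frac B{M\ell},\qquad S=\min\left\{\frac1{M\theta\ell},\frac1{\bar h}\right\}.$$

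We also write $B_*=(x/\varepsilon)^{1/(1+\alpha)}$ for the coolant number at which the two terms in $q$ are equal.

**Lemma 4.** Let $M$ be sufficiently large, and then let $\theta_0$ be sufficiently small. Suppose that $B_*\le B\le1$ and $\theta\le\theta_0$. Suppose also that $f$ vanishes above some $z_0\in[7/8,1]$, with $h(z_0)\le\bar h$. Then there is a schedule of duration $S$ that meets the budget and leaves at least $B/2$ of coolant. At its end,

$$h(z_0-\Delta)\le\bar h\,e^{-c\Delta S}+C\theta B/\Delta\qquad\text{for }C\bar h\le\Delta\le1/4.\tag{12}$$

The constants in Eq. (12) do not depend on $M$.

*Proof.* We choose $\theta_0$ so that $M^2\theta\ell^2\le1$. The definitions then give

$$M\ell\le S\le1/\theta,\qquad \theta BS\le\bar h,\qquad \bar hS\le1.$$

Consider any schedule with values in $[B/2,B]$. It has $q\le3\theta B$, because $B\ge B_*$. By Eq. (6), $H(z_0)\le C\bar h$ throughout the stage. As $P(z_0)=0$, Eq. (1) gives $z_0-\mu\le\omega$, with $\omega=C\bar h$.

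At the start, $Y(z)\le\bar h$ at every level. We bound $Y$ at a later time $t$ in three ranges:

- Below $z_0-\omega$ we use Eq. (9) with $d=z_0-\omega-z$.
- Between $z_0-\omega$ and $z_0$ we use $Y\le C\bar h$.
- Above $z_0$ we have $Y=A\Phi\le\bar he^{-ct}+C\theta B$, by Lemma 1.

Integrating over $z$, and using Lemma 2 and $\ln S\le\ell$, we obtain

$$J+Cq\le j(t)\equiv C\left[\frac{\bar h}{1+t}+\theta B\ell+\bar h^2\right],\qquad \int_0^Sj\,dt\le C\bar h\ell=\frac{CB}M.$$

For large $M$ the schedule $B-\int_0^tj$ stays in $[B/2,B]$, and so it meets the budget. Finally, if $\Delta\ge2\omega$, the level $z_0-\Delta$ lies at least $\Delta/2$ below $\mu$. At that level $h=Y$, and Eq. (9) gives Eq. (12). ∎

## IV. Results

In this section we state and prove the optimal reduced temperatures, and then relate them to the helium parameters.

### A. Lowest reachable temperatures

Let $\tau_1$ and $\tau_2$ be the infima of the final reduced temperature over one-knife and two-knife protocols that keep at least $(1-\delta)N_0$ fermions. Both theorems assume that $B_0>B_c$ and that $\varepsilon$ is sufficiently small.

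**Theorem 1.** For $x=0$,

$$c\,\varepsilon^{1/(2-\alpha)}\le\tau_1\le C\,(\varepsilon L)^{1/(2-\alpha)}.$$

**Theorem 2.** Let $0\le x\le c\varepsilon$ and $\chi=(\varepsilon x^\alpha)^{1/(2+2\alpha)}$. For $\alpha<1$,

$$c\,\big(\varepsilon^{1/(2-2\alpha)}+\chi\big)\le\tau_2\le C\,\big(\varepsilon^{1/(2-2\alpha)}+\chi\big).$$

For $\alpha=1$,

$$e^{-CL/\varepsilon}+c\chi\le\tau_2\le e^{-c/(\varepsilon L)}+C\chi.$$

Table I compares these results with an undepleted condensate, whose lower bound is proved in Sec. IV D.

| Protocol | Thomas-Fermi ($\alpha=2/5$) | Ideal ($\alpha=1$) |
|---|---|---|
| Undepleted condensate | at least of order $\varepsilon^{1/2}$ | at least of order $\varepsilon^{1/2}$ |
| Finite coolant, one knife | $\varepsilon^{5/8}$, up to a logarithm | $\varepsilon$, up to a logarithm |
| Finite coolant, two knives | $\varepsilon^{5/6}$ | $\exp(-\varepsilon^{-1+o(1)})$ |

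*Table I. Lowest reduced temperature in the absence of background loss.*

### B. Removal of bosons alone

*Upper bound in Theorem 1.* After the start-up we take $B=M_0/s$. On $[s/2,s]$ we then have $q\le C\varepsilon s^{-\alpha}$. Equation (11) therefore applies until

$$s_*=(C\varepsilon L)^{-1/(2-\alpha)}.$$

The fraction of fermions lost is at most $C\int q\,ds\le C(\varepsilon+1/L)$, which tends to zero. At the end, $\tau\le C/s_*$. ∎

*Lower bound in Theorem 1.* Take any one-knife protocol. Let $z=\mu(s_*)$ and $p(s)=P(z,s)$, which is nonincreasing. Equation (1) gives $p(s)-H(z,s)=n(s)-n(s_*)\ge0$. Hence

$$H(z,s)\le p(s),\qquad n(s)-n(s_*)\le p(s).\tag{13}$$

The packing argument of Lemma 2 gives $p(s_*)\le C\sqrt{\mathcal E(s_*)}$. Also, $p(0)\ge P(1,0)>0$.

Suppose that $p(s_*)\le\bar p$ for some small $\bar p>0$. Let $s_a<s_b$ be times at which $p=4\bar p$ and $p=2\bar p$. Every fermion that leaves the region above $z$ consumes at least one boson, whether it leaves by a collision or by recombination. Thus $B\ge\bar p$ on $[s_a,s_b]$. Since $-n'\ge cr$, Eq. (13) gives

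$$\varepsilon\bar p^{\,\alpha}(s_b-s_a)\le\int_{s_a}^{s_b}r\,ds\le C\bar p.\tag{14}$$

Equations (6), (7) and (13) give $-p'\le Cp^2+Crp$. Dividing by $p$ and integrating, we find

$$\ln2\le C\bar p\,(s_b-s_a)+C\bar p.$$

For small $\bar p$ this means $s_b-s_a\ge c/\bar p$. Equation (14) then requires $\bar p^{\,2-\alpha}\ge c\varepsilon$. Consequently $\tau\ge c\,p(s_*)\ge c\,\varepsilon^{1/(2-\alpha)}$. ∎

The threshold $B_c$ is sharp for one knife. If $B_0<B_c$, the convergence $J\to J_0$ shows that the coolant runs out before a fixed time. The lossless solution obeys $-p'\le Cp^2$, so it still has positive excess energy at that time. Thus $\tau_1$ stays bounded away from zero as $\varepsilon\to0$. This is the analog in our model of the exhaustion limit of Refs. [5,6].

### C. Removal of both isotopes

We now prove the upper bounds in Theorem 2. The target coolant number is $\beta=\max(B_*,B_{\min})$, where

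$$B_{\min}=\begin{cases}(\varepsilon/\theta_0)^{1/(1-\alpha)},&\alpha<1,\\[2pt] e^{-c_0/(\varepsilon L)},&\alpha=1,\end{cases}$$

and $c_0$ is a small constant. For $\beta\le B\le1$ we have $\varepsilon\le\theta\le\theta_0$. The protocol has three parts, each of which lowers the cut level by at most $\delta/12$.

*First cut.* After the start-up we take $B=b+M_0/s$ until $s=\varepsilon^{-1/4}$. Here $q\le C\varepsilon$, so Eq. (11) applies and $\mu\ge1-C\varepsilon^{3/4}$. At $z_0=1-\delta/12$, Eq. (9) gives $h(z_0)\le C_1\varepsilon$ for a constant $C_1$.

We cut at $z_0$ and reduce the coolant to $B=\max(\beta,\,MC_1\varepsilon L)$. This is less than $b$ when $\varepsilon$ and $x/\varepsilon$ are small. Since $\ell\le L$, we have $h(z_0)\le\bar h$, so Lemma 4 applies.

*Halving stages.* While $B\ge2\beta$, we run the stage of Lemma 4. The function $\theta\ln^2(1/\theta)$ increases for small $\theta$, so

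$$B\le MC_1\varepsilon L\le\varepsilon L^2\le\theta\ell^2.$$

It follows that $S=1/(M\theta\ell)$ and $\theta B=\bar h/S$. We cut by

$$\Delta=M'/S=MM'\theta\ell,$$

where $M'$ is a large constant. Then $\Delta\ge M'\bar h$, and Eq. (12) gives

$$h(z_0-\Delta)\le\bar h\,(e^{-cM'}+C/M')\le\bar h/2.$$

We then reduce the coolant to $B/2$. This does not increase $\ell$, so the new value of $\bar h$ is at least half the old one. The hypotheses of Lemma 4 therefore hold again.

It remains to add up the cuts.

- For $\alpha<1$, $\theta$ grows by the factor $2^{1-\alpha}$ at each stage and never exceeds $\theta_0$. The total is at most $CMM'\theta_0\ln(1/\theta_0)$.
- For $\alpha=1$, there are at most $c_0/(\varepsilon L\ln2)$ stages, each cutting $MM'\varepsilon L$. The total is at most $MM'c_0/\ln2$.

In either case the total is below $\delta/12$ once $\theta_0$ or $c_0$ is small enough.

*Final stage.* We now have $\beta\le B<2\beta$. We run one more stage and cut by $\Delta=\delta/12$. For large $M$, the bound $S\ge M\ell$ gives $e^{-c\Delta S}\le\theta$. At the final level $z_f$, Eqs. (2) and (12) yield

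$$\mathcal E\le h(z_f)\le C\theta B\le C\varepsilon\beta^\alpha.$$

Since $z_f\ge1-\delta/4$, the retained fraction is $z_f^3-3H(z_f)\ge1-\delta$ for small $\varepsilon$.

Finally, $\varepsilon B_*^\alpha=\chi^2$. For $\alpha<1$ we have $\varepsilon B_{\min}^\alpha=C\varepsilon^{1/(1-\alpha)}$, and for $\alpha=1$ we have $\varepsilon B_{\min}=\varepsilon e^{-c_0/(\varepsilon L)}$. Taking square roots gives the stated bounds. ∎

### D. Optimality of the two-knife protocol

Consider any two-knife protocol. For a level $1/4\le z\le1$, write $v(s)=H(z,s)$. Removing fermions can only increase $v$. Equations (5) and (6) therefore give

$$v'\ge-F(z)+\frac q{384}\quad\text{when }v\le\frac1{384},\tag{15}$$

$$B(s)\ge\int_s^{\tilde s}F(z)\,ds'\ge v(s)-v(\tilde s)\quad\text{for }\tilde s>s.\tag{16}$$

Equation (16) says that the coolant needed to fill holes later must already be present in the trap.

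Let $u(s)=H(1/4,s)$ and $u_*=u(s_*)$. By Eq. (7), $u'\ge-Cu$, so $u_*>0$. By Eq. (2), the final energy satisfies $\mathcal E\ge u_*/4$. It is therefore enough to bound $u_*$ from below.

*Power-law bounds.* We may assume $3u_*<\min\{u(0),1/384\}$, since otherwise $\tau\ge c$. All jumps of $u$ are upward. There is therefore a time at which $2u_*\le u\le3u_*$ and $u'<0$. At that time Eqs. (15) and (16) give

$$\varepsilon B^\alpha+x/B\le Cu_*,\qquad B\ge u_*.\tag{17}$$

For $\alpha<1$, these inequalities imply $u_*\ge c\,\varepsilon^{1/(1-\alpha)}$. For every $\alpha$,

$$\varepsilon B^\alpha+x/B\ge(\varepsilon B^\alpha)^{1/(1+\alpha)}(x/B)^{\alpha/(1+\alpha)}=\chi^2,$$

so $u_*\ge c\chi^2$.

The first inequality in Eq. (17) does not use the coolant budget. If $B$ is held at a fixed value, it gives $\tau\ge c\sqrt\varepsilon$, however the fermions are removed. This is the first row of Table I.

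*Exponential bound for $\alpha=1$.* Let $a$ be a small constant. We divide the protocol into at most $C/\varepsilon$ time intervals, on the $k$th of which

$$1-(k+1)a\varepsilon<\mu\le1-ka\varepsilon.$$

Consider one such interval $[s_a,s_b]$, and choose $z=1-(k+2)a\varepsilon$. By Eq. (1),

$$a\varepsilon/12\le P(z)\le v+2a\varepsilon.$$

Set $v_0=a\varepsilon\,u(s_a)$. Then $v_0\le a\varepsilon$ and $v_0\le v(s_a)$.

We first show that $v\ge v_0/3$ throughout the interval. Otherwise $v$ passes through $[2v_0/3,v_0]$ with $v'<0$ before it reaches $v_0/3$. At that moment Eq. (16) gives $B\ge v_0/3$. Equations (7) and (15) then give

$$v'\ge-Ca\varepsilon v_0+\varepsilon v_0/1152,$$

with $C$ independent of $a$. This is positive for small $a$, which is a contradiction.

We now fix $a$. At each time in the interval, either $u\ge v/2\ge v_0/6$, or Eq. (7) gives

$$F(z)\ge(v-u)P(z)/81\ge c\varepsilon v_0.$$

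Suppose that $s_b-s_a\le2$, or that the first alternative holds at some time in $[s_b-1,s_b]$. Then $u'\ge-Cu$ gives $u(s_b)\ge cv_0$.

In the remaining case, Eq. (16) gives $B\ge c\varepsilon v_0$ on $[s_b-2,s_b-1]$. Hence $q\ge c\varepsilon^2v_0$ there, and Eq. (15) at level $1/4$ gives $u(s_b)\ge c\varepsilon^2v_0$.

In all cases $u(s_b)\ge c\varepsilon^3u(s_a)$. Multiplying over the intervals gives $u_*\ge e^{-CL/\varepsilon}$, which completes the proof of Theorem 2. ∎

### E. Parameters for metastable helium

The numbers in this subsection are estimates and are not part of the theorems. We take the trap of Ref. [5], with $N_0=2.5\times10^4$, $a_{34}=29$ nm and $a_{44}=7.5$ nm. This gives

$$v_F\approx6.7\ \mathrm{cm\,s^{-1}},\qquad n_F\approx5.5\times10^{11}\ \mathrm{cm^{-3}},\qquad \Gamma\approx600\ \mathrm{s^{-1}}.$$

A Thomas-Fermi condensate with $B=1$ has $\bar n_b\approx8\times10^{12}\ \mathrm{cm^{-3}}$. Reference [4] gives the order-of-magnitude value $K\approx1.4\times10^{-24}\ \mathrm{cm^6\,s^{-1}}$, and a trap lifetime of 110 s for that apparatus. Using both, we find $\varepsilon\approx0.016$ and $x\approx1.5\times10^{-5}$.

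The scales in Table I are then $\varepsilon^{1/2}\approx0.12$, $\varepsilon^{5/8}\approx0.07$ and $\varepsilon^{5/6}\approx0.03$. The background scale is $\chi\approx0.05$. The first of these is close to the temperatures measured in Ref. [5], which suggests that recombination contributes to the observed limit. We have not evaluated the prefactors, so these scales are not predictions of measured temperatures. The exponential regime requires an ideal condensate, which in this trap holds only a few hundred atoms, and it also requires exponentially weak background loss.

To estimate the threshold, we treat the density of states as constant near the Fermi surface. The lossless equation then becomes $\partial_sG=-G(G+|z-\mu|)$, with $J=\mathcal E$. For a thermal initial state at $\tau_0$,

$$B_c\approx\int\ln\left[1+\frac{G(z,0)}{|z-\mu|}\right]dz\approx2.3\,\tau_0.$$

At $\tau_0=0.2$ this corresponds to $N_b/N_f\approx1.4$. The ratio reported at that temperature in Ref. [5] is $3.0(4)$, so the available coolant appears sufficient.

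## V. Conclusion

We have found the lowest reduced temperature reachable by sympathetic cooling when the coolant is both finite and a source of three-body loss. The square-root floor of an undepleted condensate can be passed by reducing the coolant in step with the number of holes. With cuts of the Fermi sea, the optimum is of order $\varepsilon^{5/6}$ for a Thomas-Fermi condensate and is exponentially small for an ideal one. Background loss adds a term of order $(\varepsilon x^\alpha)^{1/(2+2\alpha)}$, which no protocol in this class can avoid.

The model leaves out effects that will matter in an experiment. At $B=1$ in the trap of Ref. [5], the condensate's chemical potential is about a fifth of the Fermi energy, and its mean field on the fermions is comparable to the Fermi energy. Both fall as the coolant is removed, but the model is only a rough guide at the start. Finite knife resolution, the discrete trap spectrum, and recombination involving two fermions will each set further limits.

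The protocols need no species-selective trap, only the two radio-frequency knives already available for this mixture. A first test would be to compare the ramp $N_b\propto1/s$ with cooling at fixed condensate number, and then to add the cuts.
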